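\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\title[Perfect diamonds on the layered square lattice]
{Perfect diamonds on the layered square lattice: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\arxiv}[1]{\href{https://arxiv.org/abs/#1}{arXiv:#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{abstract}
	The layered square lattice is the square grid with the edges along its
	axes all directed outward. Kager and Levine proved that rotor-router
	aggregation on this graph, started from a particular rotor configuration,
	fills out each diamond exactly. We give a short, self-contained proof.
	A two-coloring of the edges bounds the number of chips that a layer can
	send to a single site, and this bound confines the cluster to a diamond
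	of the same cardinality.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Rotor-router walk~\cite{PDDK96} replaces the random choices of a random walk
by a schedule. The edges out of each vertex are cyclically ordered, and a
\emph{rotor} marks one of them. A chip leaves a vertex by advancing the rotor
to the next edge and then crossing that edge. We say that the vertex
\emph{fires}, and that the other endpoint \emph{receives} a chip.

In \emph{rotor-router aggregation}, the occupied cluster begins as
$A_0=\{o\}$, where $o$ is the origin. Given $A_m$, a new chip walks from~$o$,
using the rotors as its predecessors left them, and settles at the first site
it reaches outside~$A_m$. Adding this site to $A_m$ gives $A_{m+1}$. On $\Z^2$
the cluster is asymptotically a disk, by a theorem of Levine and
Peres~\cite{LP09}.

The \emph{layered square lattice} $\hat\Z^2$ differs from $\Z^2$ only at the
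sites $z\neq o$ on the coordinate axes, where the edge from $z$ toward the
origin is replaced by a second edge pointing directly away from it. Define the
\emph{layers} and \emph{diamonds}
\[
	L_k=\{(x,y)\in\Z^2 \,:\, |x|+|y|=k\},
	\qquad D_n=L_0\cup\dots\cup L_n.
\]
Since $\#L_k=4k$ for $k\geq1$, we have $\#D_n=2n(n+1)+1$. Our purpose is to
give a simpler proof of the following result, in which $\rho_0$ is the rotor
configuration of Kager and Levine, recalled at the end of this section.

\begin{theorem}[Kager and Levine~\cite{KL10}]
	\label{thm:diamond}
	For rotor-router aggregation on $\hat\Z^2$ with initial rotors $\rho_0$,
	\[ A_{2n(n+1)}=D_n \qquad\text{for all $n\geq0$}. \]
\end{theorem}

The proof in~\cite{KL10} finds the \emph{odometer}, that is, the exact number
of times each site fires. It is a quadratic function of the layer, minus a
correction that depends on residues modulo~$4$ and on proximity to the axes.
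The formula is justified by computing the chip configuration it produces,
checking that the resulting rotors have no cycles, and applying a strong
abelian property inductively to a modified growth process. Huss and
Sava~\cite{HS11} treat the comb by a similar verification of an exact
odometer.

We need only an upper bound on the odometer, because the inclusion
$A_{2n(n+1)}\subset D_n$ already forces equality. The correction, the
acyclicity check and the modified process then become unnecessary, and no
abelian property is used. What remains is to bound the number of chips a site
receives. We do this for all sites at once, on and off the axes, by sorting the
edges according to their sense of rotation about the origin
(Lemma~\ref{lem:layer}).

Two ingredients come from earlier work. First, our upper bound is the
quadratic function called $u'_n$ in~\cite{KL10}. The idea of counting the
chips from two neighbors together also appears there, within a case analysis
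that temporarily ``unfires'' an axis; the coloring takes the place of that
analysis. Second, we prove the bound by examining the first firing that would
violate it. This is the standard argument for the \emph{least action
principle}, which goes back to Diaconis and Fulton~\cite{DF91};
see~\cite{FLP10} for sandpiles and \cite{FL13,BL16} for versions that cover
rotor-router aggregation. Priezzhev~\cite{P16} uses a related argument, row by
row, to obtain flat boundaries on a cylinder. The proof below assumes no
result from any of these papers.

It remains to specify the rotors. Let
\[ Q=\{(x,y)\in\Z^2 \,:\, x\geq0,\ y>0\}. \]
The edges $e_z^0,e_z^1,e_z^2,e_z^3$ out of a site $z=(x,y)\in Q$, in their
cyclic order, are unit steps in the directions
\begin{equation}
	\label{eq:order}
	\begin{array}{ll}
		\text{north, east, south, west} & \quad\text{if $x>0$},\\
		\text{north, east, north, west} & \quad\text{if $x=0$}.
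	\end{array}
\end{equation}
The four images of $Q$ under quarter turns about $o$ partition
$\Z^2\setminus\{o\}$, and we use these turns to carry the edges and their
numbering to the other quadrants. At the origin the order is north, east,
south, west. The initial configuration is $\rho_0(z)=e_z^0$ for all~$z$, so the
successive firings of $z$ use the edges
\begin{equation}
	\label{eq:exits}
	e_z^1,\ e_z^2,\quad e_z^3,\ e_z^0,\quad
	e_z^1,\ e_z^2,\quad e_z^3,\ e_z^0,\quad\dotsc.
\end{equation}

Every edge joins consecutive layers, and no edge enters~$o$. Moreover, every
chip eventually settles: a walk that visits $z\in L_k$ infinitely often also
visits the endpoint of $e_z^0$, which lies in $L_{k+1}$, infinitely often, so
no walk stays in a finite set forever.

\section{Chips Received from a Layer}
\label{sec:layer}

When counting the chips received by a site, we count a chip again each time it
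returns.

\begin{lemma}
	\label{lem:layer}
	Let $k\geq1$ and $t\geq0$ be integers. As long as no site of $L_k$ has
	fired more than $2t$ times, no site has received more than $t$ chips
	from~$L_k$.
\end{lemma}

\begin{proof}
	For each $v\neq o$, color $e_v^1,e_v^2$ red and $e_v^3,e_v^0$ blue.
	By~\eqref{eq:order} and rotational symmetry, edges that go clockwise around
	the origin are red, edges that go counterclockwise are blue, and each
	double edge along an axis has one edge of each color
	(Figure~\ref{fig:colors}).

	A site $z$ can receive chips from $L_k$ only if $z\neq o$ and
	$z\in L_{k\pm1}$. In that case exactly two edges lead from $L_k$ to~$z$.
	They either form a double edge or arrive from opposite sides of the line
	through $o$ and~$z$, so one is red and the other is blue. Explicitly, after
	a rotation we may take $z=(x,y)\in Q$, and the two edges start at the
	following sites.
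	\[
		\begin{array}{c|cc|cc}
			& \multicolumn{2}{c|}{z\in L_{k+1}}
			& \multicolumn{2}{c}{z\in L_{k-1}}\\
			& \text{red} & \text{blue} & \text{red} & \text{blue}\\ \hline
			x>0 & (x-1,y) & (x,y-1) & (x,y+1) & (x+1,y)\\
			x=0 & (0,y-1) & (0,y-1) & (-1,y) & (1,y)
		\end{array}
	\]

	By~\eqref{eq:exits}, each site of $L_k$ alternates between its red pair of
	edges and its blue pair, starting with red. Its first $2t$ firings
	therefore use each red edge $\lceil t/2\rceil$ times and each blue edge
	$\lfloor t/2\rfloor$ times. Hence $z$ has received at most
	$\lceil t/2\rceil+\lfloor t/2\rfloor=t$ chips from~$L_k$.
\end{proof}

\begin{figure}
	\centering
	\begin{tikzpicture}[scale=0.7,>=stealth]
		\foreach \sgn/\col/\off in {1/red/0,-1/blue/8}{
			\begin{scope}[xshift=\off cm,xscale=\sgn]
				\fill (0,0) circle (2.5pt);
				\foreach \ang in {0,90,180,270}{
					\begin{scope}[rotate=\ang,color=\col,thick,
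						shorten >=2pt,shorten <=2pt]
						\foreach \x/\y in {0/1,0/2,1/1}
							{\draw[->] (\x,\y) -- ++(1,0);}
						\foreach \x/\y in {1/1,1/2,2/1}
							{\draw[->] (\x,\y) -- ++(0,-1);}
						\foreach \y in {1,2}
							{\draw[->] (0,\y) -- ++(0,1);}
					\end{scope}}
			\end{scope}}
	\end{tikzpicture}
	\caption{The red edges (left) and blue edges (right) within $D_3$. The dot
	marks the origin, whose four edges are not colored.}
	\label{fig:colors}
\end{figure}

\section{Proof of Theorem~\ref{thm:diamond}}
\label{sec:proof}

The case $n=0$ is the definition of $A_0$, so fix $n\geq1$. Consider the
triangular numbers
\[
	t_k=\begin{cases}
		\tfrac12(n-k)(n-k+1) & \text{if $0\leq k\leq n$};\\
		0 & \text{if $k>n$}.
	\end{cases}
\]
They satisfy
\begin{equation}
	\label{eq:triangular}
	t_{k-1}+t_{k+1}\leq 2t_k+1 \qquad\text{for all $k\geq1$}.
\end{equation}
Indeed, for $k\leq n$ we have $t_{k-1}-t_k=n-k+1$ and $t_k-t_{k+1}=n-k$, while
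for $k>n$ the left side vanishes.

\begin{proof}[Proof of Theorem~\ref{thm:diamond}]
	Run the aggregation with $2n(n+1)=4t_0$ chips. No chip returns to the
	origin, so the origin fires $4t_0$ times and sends a total of $t_0$ chips
	to each of its neighbors.

	We claim that for every $k\geq1$, each site of $L_k$ fires at most $2t_k$
	times. If not, stop the process just before the first firing that violates
	one of these bounds, say at $z\in L_k$. At this moment $z$ has received
	$2t_k+2$ chips: the one that settled there, the $2t_k$ that have left, and
	the one about to leave. On the other hand, all the bounds still hold. By
	Lemma~\ref{lem:layer}, together with the preceding paragraph when $k=1$,
	the site $z$ has received at most $t_{k-1}$ chips from $L_{k-1}$ and at
	most $t_{k+1}$ from $L_{k+1}$. Thus
	\[ 2t_k+2\leq t_{k-1}+t_{k+1}, \]
	which contradicts~\eqref{eq:triangular} and proves the claim.

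	Since $t_n=0$, no site of $L_n$ fires, and so $A_{2n(n+1)}\subset D_n$.
	Both sets have $2n(n+1)+1$ elements, so they are equal.
\end{proof}

We remark that this argument does not determine the exact odometer or the
final rotors, which are computed in~\cite{KL10}. It does apply to other initial
configurations. Lemma~\ref{lem:layer} requires only that all sites of a given
layer start with a pair of the same color, and the initial rotor at the origin
plays no role. Hence Theorem~\ref{thm:diamond} remains true if the rotors of
$\rho_0$ are advanced by two positions on an arbitrary set of layers, and the
rotor at the origin is chosen freely.

\end{document}
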